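\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{remark}{\sc Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\pain}{\partial_\infty}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Odd barriers for minimal graphs]
{Odd barriers for minimal graphs in $\Hn\times\R$ and $\R^{n+1}$}
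\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sa Earp and Toubiana that
every continuous function on the finite and asymptotic boundary of a
$C^0$ convex domain of $\Hn$ extends uniquely to a solution of the
vertical minimal equation.

Our barrier at a convex point is the solution in a ball with odd
boundary data. It requires no computation, and it uses only the facts
on which the Perron process already rests.

We deduce the existence and uniqueness of Scherk type graphs over
bounded convex domains with a flat face, and the corresponding results
in $\R^{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of H. Jenkins and J. Serrin \cite{JS2}, mean convexity is
the condition under which a smooth bounded domain of $\R^n$ carries
minimal graphs with arbitrary boundary values. J. Spruck \cite{Sp}
extended the existence theory to products $M\times\R$, where the graph
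of $u$ is minimal when
\begin{equation}\label{min}
\diver\Bigl(\frac{\nabla u}{W_u}\Bigr)=0,\qquad
W_u:=\sqrt{1+|\nabla u|^2}.
\end{equation}
For $M=\Hn$, R. Sa Earp and E. Toubiana solved the Dirichlet problem
for \eqref{min} on every $C^0$ convex domain, bounded or not, with any
continuous data on the finite and asymptotic boundary
\cite[Theorems 5.5 and 5.6]{ST2}. For $n=2$ see also \cite{NR} and
\cite{ST1}. The purpose of this paper is to give a simpler proof of
this result (Theorem \ref{main}).

The difficulty is to find a barrier at a boundary point which is
convex but not strictly convex. In \cite{ST2} a rotational Scherk
hypersurface is built for this purpose, by two successive limits of
solutions, and two monotonicity properties of its height function are
then proved by moving hyperplanes. The other known method is that of
Bernstein and Serrin. One adds a logarithmic function of the distance
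to the boundary to a smooth majorant of the data, estimates the
operator on this sum, and adjusts the constants; see
\cite[Chapter 14]{GT} and, on manifolds, \cite{RT}. The existence
theorems for smooth mean convex domains \cite{JS2,Sp,Te} depend on
barriers of this kind.

We need neither construction. Place a small ball with its center just
behind a supporting hyperplane, and solve \eqref{min} in the ball with
data $K$ on the side of the domain and $-K$ on the other side,
interpolated oddly in a thin band which misses the domain. The
solution is odd, so it vanishes at the center. By the interior
gradient estimate it is small at the boundary point. Hence it is a
barrier (Proposition \ref{convex}). We quote only the maximum
principle, the solvability in balls and the interior estimates. These
are already needed, here and in \cite{ST2}, to show that the Perron
function is a solution.

Solving in a ball with odd data is the device behind the Schwarz
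reflection principle, and it serves that purpose in
\cite[Lemma 3.1]{ST2}. We have not seen it used to produce barriers.
The rest of the proof is not new, and is included for completeness.
The Perron process is classical, and at asymptotic points we use, as
in \cite{ST2} and \cite{Te}, the translation hypersurface $M_1$ of
P. B\'erard and R. Sa Earp \cite{BS}.

The proof is complete at the end of Section \ref{S.Perron}. In Section
\ref{S.Scherk} we derive the Scherk type hypersurfaces of \cite{ST2},
which are now consequences rather than tools. Their uniqueness follows
from a flux argument in the tradition of \cite{JS1} and \cite{HRS};
for the general Jenkins--Serrin problem see \cite{EM}. Section
\ref{S.Eucl} treats $\R^{n+1}$. We do not discuss the non convex
domains of \cite[Section 6]{ST2}.

\section{A minimal graph invariant by hyperbolic translations}
\label{S.M1}

Throughout, $n\geq2$ and a {\em solution} is a $C^2$ function
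satisfying \eqref{min}. Let $\rho$ be the distance to a geodesic
hyperplane $\Pi\subset\Hn$. On an open half-space bounded by $\Pi$ set
\begin{equation}\label{h}
h=\int_\rho^\infty\frac{ds}{\sqrt{\cosh^{2n-2}s-1}} .
\end{equation}
Then $\nabla h/W_h=-\cosh^{1-n}\!\rho\;\nabla\rho$, which is
divergence free because $\Delta\rho=(n-1)\tanh\rho$. So $h$ is a
positive solution. It tends to $+\infty$ as $\rho\to0$ and to $0$ as
$\rho\to\infty$. Its graph is the hypersurface $M_1$ of \cite{BS}.

\section{Vertical minimal equation in $\Hn\times\R$}\label{S.eq}

We regard $\Hn\cup\pain\Hn$ as a closed ball. The boundary of an open
set $\Om\subset\Hn$ in this ball is the compact set
$b\Om:=\partial\Om\cup\pain\Om$. If $u$ is a solution, then so are
$-u$, $u+c$ for $c\in\R$, and $u\circ\sigma$ for any isometry
$\sigma$. We use three known facts.

\medskip
\noindent{\bf Maximum principle.}
{\em If $u,v$ are solutions on an open set $D$ and
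$\limsup_{x\to q}(u-v)(x)\leq0$ for all $q\in bD$, then $u\leq v$.}
This is the usual comparison theorem \cite[Theorem 10.7]{GT}, applied
on the relatively compact sets $\{u>v+\e\}$.

\medskip
\noindent{\bf Solvability in balls} \cite[Theorem 1.5]{Sp}.
{\em Every continuous function on the boundary of a geodesic ball $B$
extends continuously to $\ov B$ as a solution in $B$.}

\medskip
\noindent{\bf Interior gradient estimate} \cite[Theorem 1.1]{Sp}.
{\em There is a constant $C=C(n,r,K)$ such that any solution $v$ with
$|v|\leq K$ in a ball $B_r(o)$ satisfies $|\nabla v|\leq C$ in
$B_{r/2}(o)$.} With elliptic regularity this gives the
{\em compactness principle}: a locally bounded sequence of solutions
has a subsequence converging locally uniformly to a solution.

\begin{remark}
The difficulty caused by flat boundary points is absent from the
second fact. If $\phi$ is $C^2$ on $\ov{B_r(o)}$, the functions
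$\pm\phi+A\bigl(r^2-\dist(o,\cdot)^2\bigr)$ are concave for large $A$,
hence supersolutions. So barriers in a ball are immediate.
\end{remark}

\begin{lemma}[{\bf Odd solutions}]\label{odd}
Let $\sigma$ be the reflection in a geodesic hyperplane $\Pi$ through
the center of a ball $B$. Let $v\in C^0(\ov B)$ be a solution in $B$
with $v\circ\sigma=-v$ on $\partial B$. Then $v=0$ on $\Pi\cap\ov B$.
\end{lemma}

\begin{proof}
The solutions $v$ and $-v\circ\sigma$ agree on $\partial B$, hence in
$B$.
\end{proof}

\section{Barriers and Perron process in $\Hn\times\R$}\label{S.Perron}

In this section $\Om\subset\Hn$ is any domain.

\begin{definition}[{\bf Convex points}]
A point $p\in\partial\Om$ is {\em convex} if, near $p$, the domain
$\Om$ lies in a closed half-space bounded by a geodesic hyperplane
through $p$. We call $\Om$ {\em $C^0$ convex} if all points of
$\partial\Om$ are convex. No regularity of $\partial\Om$ is assumed.
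\end{definition}

\begin{definition}[{\bf Barriers}]
A point $p\in b\Om$ is {\em regular} if, for every neighborhood $N$ of
$p$ in $\Hn\cup\pain\Hn$ and all $K,\e>0$, there is a continuous
function $\om:\Om\to[0,K]$, called a {\em barrier}, such that
\begin{itemize}
\item[i)] $\om$ is a solution on the open set $\{\om<K\}$,
\item[ii)] $\om=K$ on $\Om\setminus N$,
\item[iii)] $\limsup_{x\to p}\om(x)\leq\e$.
\end{itemize}
\end{definition}

\begin{proposition}[{\bf Barrier at a convex point}]\label{convex}
Every convex point $p\in\partial\Om$ is regular.
\end{proposition}

\begin{proof}
Choose $r>0$ such that $B_{2r}(p)\subset N$ and $\Om\cap B_{2r}(p)$
lies in a closed half-space $H$ with $p\in\partial H$. Let
$0<\delta<r/2$. On the geodesic orthogonal to $\partial H$ at $p$, let
$o\notin H$ be the point at distance $\delta$ from $p$, and let $\Pi$
be the geodesic hyperplane orthogonal to this geodesic at $o$. Let $s$
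be the signed distance to $\Pi$, positive at $p$, and put $B=B_r(o)$.
The segment $[o,p]$ is the common perpendicular of $\Pi$ and
$\partial H$. Therefore $s\geq\delta$ on $H$, and in particular on
$\Om\cap\ov B$.

Let $v$ be the solution in $B$ with the odd boundary data
\[
v=K\max\bigl(-1,\min(1,s/\delta)\bigr)\quad\text{on }\partial B .
\]
By Lemma \ref{odd}, $v=0$ on $\Pi\cap\ov B$. By the maximum principle,
$|v|\leq K$ in $B$ and $v\geq0$ in the half-ball $B\cap\{s>0\}$. Since
$v(o)=0$, the interior gradient estimate gives
\[
v(p)\leq C(n,r,K)\,\delta ,
\]
which is at most $\e$ for small $\delta$. Finally, $v=K$ on
$\Om\cap\partial B$. So the function equal to $v$ on $\Om\cap B$ and
to $K$ on $\Om\setminus B$ is a barrier.
\end{proof}

\begin{proposition}[{\bf Barrier at an asymptotic point}]\label{asym}
Every point $p\in\pain\Om$ is regular.
\end{proposition}

\begin{proof}
Take an open half-space $H\subset N$ with $p$ in the interior of
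$\pain H$, and let $h$ be the function \eqref{h} on $H$. Set
$\om=\min(h,K)$ on $\Om\cap H$ and $\om=K$ on $\Om\setminus H$. This
is a barrier, because $h\to+\infty$ at $\partial H$ and $h\to0$ at
$p$.
\end{proof}

\begin{definition}[{\bf Subsolutions}]
A function $\varphi\in C^0(\Om)$ is a {\em subsolution} if, whenever
$D\Subset\Om$ is open and $w\in C^0(\ov D)$ is a solution in $D$ with
$\varphi\leq w$ on $\partial D$, we have $\varphi\leq w$ in $D$.
\end{definition}

Constants are subsolutions, and so is the maximum of two subsolutions.

\begin{lemma}\label{lift}
Let $\varphi$ be a subsolution. If $\Phi\in C^0(\Om)$ satisfies
$\Phi\geq\varphi$ and is a solution on $\{\Phi>\varphi\}$, then $\Phi$
is a subsolution.
\end{lemma}

\begin{proof}
Let $D$ and $w$ be as in the definition, with $\Phi\leq w$ on
$\partial D$. Then $\varphi\leq w$ in $D$. So $\Phi\leq w$ on
$\ov D\setminus D'$, where $D'=D\cap\{\Phi>\varphi\}$. The maximum
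principle gives $\Phi\leq w$ in $D'$ as well.
\end{proof}

\begin{theorem}[{\bf Perron process}]\label{perron}
Let $g:b\Om\to\R$ be bounded. Let $\Sc$ be the set of subsolutions
$\varphi\leq\sup g$ such that $\limsup_{x\to q}\varphi(x)\leq g(q)$
for all $q\in b\Om$, and set $u=\sup_{\varphi\in\Sc}\varphi$. Then:
\begin{enumerate}
\item $u$ is a solution in $\Om$, and $\inf g\leq u\leq\sup g$.
\item $u(x)\to g(p)$ as $x\to p$, for every regular point $p$ at which
$g$ is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The bounds hold because the constant $\inf g$ belongs to $\Sc$.
Fix a ball $B\Subset\Om$ and a dense sequence $(x_j)$ in $B$. Taking
finite maxima, choose $\varphi_k\in\Sc$ with $\varphi_k\geq\inf g$ and
$\varphi_k(x_j)\geq u(x_j)-1/k$ for $j\leq k$. Replace $\varphi_k$ in
$B$ by the solution with the same values on $\partial B$. The new
function $\Phi_k$ satisfies $\varphi_k\leq\Phi_k\leq\sup g$, and it
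belongs to $\Sc$ by Lemma \ref{lift}. A subsequence of $(\Phi_k)$
converges in $B$ to a solution $v\leq u$ with $v(x_j)=u(x_j)$ for all
$j$. Every $\varphi\in\Sc$ satisfies $\varphi\leq v$ at the points
$x_j$, hence in $B$ by continuity. Thus $u=v$ in $B$.

(2) Put $a=g(p)$ and $K=1+\sup g-\inf g$. Given $\e>0$, choose a
compact neighborhood $N$ of $p$ with $|g-a|\leq\e$ on $N\cap b\Om$,
and a barrier $\om$ for $N,K,\e$. Since $\om=K$ outside $N$,
\begin{equation}\label{star}
|g(q)-a|\leq\e+\liminf_{x\to q}\om(x)\qquad\text{for all }q\in b\Om .
\end{equation}
By Lemma \ref{lift}, applied to the constant $a-\e-K$, the function
$a-\e-\om$ is a subsolution. By \eqref{star} it belongs to $\Sc$, so
$u\geq a-\e-\om$.

Now let $\varphi\in\Sc$ and $w=a+2\e+\om$, and consider the open set
$D=\{\varphi>w\}$. Since $\varphi<a+K$, we have
$D\subset\{\om<K\}\subset N$, so $w$ is a solution in $D$. By
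\eqref{star}, $\limsup(\varphi-w)\leq-\e$ at each point of $b\Om$, so
$D\Subset\Om$. As $\varphi=w$ on $\partial D$ and $\varphi$ is a
subsolution, $D$ is empty. Therefore $u\leq w$.

We have shown that $|u-a|\leq2\e+\om$. Hence
$\limsup_{x\to p}|u(x)-a|\leq3\e$, and $\e$ is arbitrary.
\end{proof}

\begin{theorem}[{\bf Dirichlet problem on a $C^0$ convex domain}]
\label{main}
Let $\Om\subset\Hn$ be a $C^0$ convex domain, bounded or not. For
every continuous function $g$ on $\partial\Om\cup\pain\Om$ there is
exactly one continuous function $u$ on
$\Om\cup\partial\Om\cup\pain\Om$ which equals $g$ on
$\partial\Om\cup\pain\Om$ and solves \eqref{min} in $\Om$.
\end{theorem}

\begin{proof}
The function $g$ is bounded because $b\Om$ is compact. All points of
$b\Om$ are regular by Propositions \ref{convex} and \ref{asym}. So
Theorem \ref{perron} gives existence, and the maximum principle gives
uniqueness.
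\end{proof}

\section{Scherk type minimal hypersurfaces in $\Hn\times\R$}
\label{S.Scherk}

\begin{definition}[{\bf Domains with a flat face}]
Let $\Om$ be a bounded, geodesically convex domain. Let $\Pi$ be a
geodesic hyperplane disjoint from $\Om$ such that $\partial\Om\cap\Pi$
has nonempty interior $F$ in $\Pi$. We call $F$ a {\em flat face} of
$\Om$, and we set $\Sigma=\partial\Om\setminus\Pi$ and
$E=(\partial\Om\cap\Pi)\setminus F$.
\end{definition}

The sets $F$ and $\Sigma$ are nonempty and open in $\partial\Om$. The
set $E$ is the boundary of a compact convex subset of $\Pi$, so it has
measure zero in $\Pi$. With $f=0$, the next theorem contains
\cite[Theorem 5.3]{ST2}, where $\Om$ is a simplex, and
\cite[Theorem 5.1]{ST2}, where $\Om$ is rotational.

\begin{theorem}[{\bf First Scherk type hypersurface}]\label{Sch1}
Let $\Om$ have a flat face $F$, and let $f:\Sigma\to\R$ be bounded and
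continuous. There is exactly one solution in $\Om$ which tends to $f$
at each point of $\Sigma$ and to $+\infty$ at each point of $F$.
\end{theorem}

\begin{proof}
{\em Existence.} For $t\geq\sup f$, let $u_t$ be the Perron solution
with data $f$ on $\Sigma$ and $t$ on $\partial\Om\cap\Pi$. It is
bounded, and it tends to $f$ on $\Sigma$ and to $t$ on $F$. It is
nondecreasing in $t$, because the class $\Sc$ grows with $t$. Let $h$
be the function \eqref{h} on the side of $\Pi$ containing $\Om$. The
maximum principle gives $u_t\leq\sup f+h$. So $u_t$ converges to a
solution $u$ as $t\to\infty$. From $u\geq u_t$ we get $u\to+\infty$ on
$F$ and $\liminf u\geq f$ on $\Sigma$.

Let $p\in\Sigma$, and let $B$ be a ball centered at $p$ with
$\ov B\cap\Pi=\emptyset$. On the convex domain $D=\Om\cap B$, the
function $\sup f+h$ is bounded by a constant $K$. Extend
$f|_{\partial\Om\cap\ov B}$ continuously to $\ov B$ and add a large
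multiple of $\dist(p,\cdot)$. This gives a continuous function $g$
with $g(p)=f(p)$, $g\geq f$ on $\partial\Om\cap\ov B$, and $g\geq K$
on $\partial B$. The solution in $D$ with data $g$ (Theorem
\ref{main}) lies above every $u_t$, hence above $u$. Thus
$\limsup_{x\to p}u(x)\leq f(p)$.

\smallskip
{\em Uniqueness.} Let $u,v$ be two such solutions. The field
$Y=\nabla u/W_u-\nabla v/W_v$ is divergence free, and $|Y|\leq2$. By
the strict convexity of $\xi\mapsto\sqrt{1+|\xi|^2}$ we have
$\langle\nabla u-\nabla v,Y\rangle>0$ wherever
$\nabla u\neq\nabla v$. Moreover,
\begin{equation}\label{flux}
\langle\nabla v,Y\rangle\leq W_v-\frac{|\nabla v|^2}{W_v}
=\frac1{W_v}\leq1 .
\end{equation}
Put $\theta(s)=\max(0,\min(1,s))$, and for $\e,k>0$ set
\[
\varphi=\theta(u-v-\e),\qquad \eta_k=\theta(2-v/k),\qquad
\zeta_k=\theta\bigl(k\dist(\cdot,E)-1\bigr).
\]
These functions vanish near $\Sigma$, $F$ and $E$ respectively. So
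their product is Lipschitz with compact support in $\Om$, and
$\int_\Om\langle\nabla(\varphi\eta_k\zeta_k),Y\rangle=0$. By
\eqref{flux} we have $-\langle\nabla\eta_k,Y\rangle\leq1/k$.
Therefore
\[
\int_\Om\eta_k\zeta_k\langle\nabla\varphi,Y\rangle
\leq\frac{\vol(\Om)}{k}+2k\vol\{\dist(\cdot,E)\leq2/k\}.
\]
The last set lies within distance $2/k$ of $\Pi$. It projects into the
$2/k$-neighborhood of $E$ in $\Pi$, whose measure tends to $0$. So its
volume is $o(1/k)$, and the right side tends to $0$ as $k\to\infty$.
On the left, $\langle\nabla\varphi,Y\rangle\geq0$ and
$\eta_k\zeta_k\to1$ pointwise. By Fatou's lemma,
$\langle\nabla\varphi,Y\rangle=0$ almost everywhere, hence
$\nabla\varphi=0$ almost everywhere. Since $\varphi$ vanishes near
$\Sigma$, it vanishes identically, that is, $u\leq v+\e$. Let
$\e\to0$ and exchange $u$ and $v$.
\end{proof}

We now recall the polyhedra of \cite[Theorem 5.4]{ST2}. Fix an integer
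$k\geq2$, a point $A_0$ and an orthonormal basis $(e_i)$ of
$T_{A_0}\Hn$. Choose points $A_1,\dots,A_n$, different from $A_0$, on
the geodesic rays with directions
$\sin(\pi/k)e_1+\cos(\pi/k)e_2,\ e_2,\dots,e_n$. Let $T$ be the closed
simplex $A_0\dots A_n$, and $F_0$ its closed face opposite to $A_0$.
The reflections in the other faces generate a group $G$ of order
$2^{n-1}k$, the product of a dihedral group and $(\mathbb Z/2)^{n-2}$.
The cone of $T$ at $A_0$ is a fundamental chamber of $G$. The
polyhedron $\Pc_k=\bigcup_{\sigma\in G}\sigma T$ has the $2^{n-1}k$
faces $\sigma F_0$, and adjacent faces differ by a reflection.

\begin{corollary}[{\bf Second Scherk type hypersurface}]\label{Sch2}
There is a solution in $\inter\Pc_k$ which tends to
$\det(\sigma)\cdot\infty$ on the interior of each face $\sigma F_0$.
\end{corollary}

\begin{proof}
Let $u$ be the solution in $\inter T$ with data $+\infty$ on the
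interior of $F_0$ and $0$ on $\partial T\setminus F_0$. For
$x\in T\setminus F_0$ and $\sigma\in G$, set
$w(\sigma x)=\det(\sigma)u(x)$. Then $w$ is well defined and
continuous in $\inter\Pc_k$, odd under every reflection in $G$, and a
solution away from the mirrors of these reflections. Given
$x\in\inter\Pc_k$, take a ball $B\Subset\inter\Pc_k$ centered at $x$
whose closure meets only the mirrors through $x$. Let $v$ be the
solution in $B$ equal to $w$ on $\partial B$. By Lemma \ref{odd},
$v=0=w$ on these mirrors. The maximum principle gives $v=w$ on each
component of their complement in $B$. So $w$ is a solution near $x$.
\end{proof}

\begin{remark}
In the Klein model centered at $A_0$, the polyhedron $\Pc_k$ is an
iterated bipyramid over the $2k$-gon whose vertices are the orbits of
$A_1$ and $A_2$. It is therefore convex if $A_1$ and $A_2$ are
equidistant from $A_0$, and non convex if $k\geq3$ and $A_2$ is close
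enough to $A_0$. For $k=2$ the polygon is a rhombus, so this
construction gives only convex polyhedra.
\end{remark}

\section{Minimal graphs in $\R^{n+1}=\R^n\times\R$}\label{S.Eucl}

In $\R^n$ we set $b\Om=\partial\Om$. The facts of Section \ref{S.eq}
remain true, with the maximum principle restricted to bounded sets
\cite[Chapters 10 and 16]{GT}.

\begin{theorem}[{\bf Dirichlet problem and Scherk type hypersurfaces
in $\R^{n+1}$}]
Proposition \ref{convex} and Theorem \ref{perron} hold for all domains
of $\R^n$. Theorem \ref{main} holds for bounded $C^0$ convex domains
of $\R^n$. Theorem \ref{Sch1} and Corollary \ref{Sch2} hold in $\R^n$.
\end{theorem}

\begin{proof}
The proofs are unchanged, except for the function $h$ in Theorem
\ref{Sch1}. There we need a positive solution in $\Om$ which tends to
$+\infty$ on $\Pi$ and is bounded away from $\Pi$. Choose coordinates
with $\Pi=\{x_1=0\}$ and $\Om\subset\{x_1>0\}$, and choose $a>0$ with
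$a|x|\leq1$ on $\Om$. The classical surface of Scherk provides such a
function:
\[
h=\frac1a\log\frac{2\cos ax_2}{\sin ax_1}.\qedhere
\]
\end{proof}

\end{document}
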